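\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cS}{\mathcal S}
\newcommand{\tE}{\tilde{\mathcal E}}
\newcommand{\Ema}{\mathcal E^{(M)}_a}
\newcommand{\Ek}{\mathcal E^{(k)}}
\newcommand{\Era}{\mathcal E^{\rm ref}_a}
\newcommand{\R}{\mathbb R}
\newcommand{\Rb}{\overline{\mathbb R}}
\newcommand{\N}{\mathbb N}
\newcommand{\1}{\mathbf 1}
\newcommand{\as}[1]{\langle #1\rangle}
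\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Maximal Silverstein extensions in the presence of killing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which Dirichlet forms have a maximal Silverstein extension. This is the case if and only if the killing part vanishes or there is no proper Silverstein extension. The second alternative occurs precisely when the form and its active main part have the same sets of finite capacity. Both statements come from an exact formula for the pointwise infimum of all Silverstein extensions. We also answer a question of Schmidt by characterizing when the active main part is maximal among all dominating closed forms, Markovian or not. No regularity is assumed.
\end{abstract}

\maketitle

\section{Introduction}

A symmetric Markov process with finite lifetime can usually be prolonged in many ways. Silverstein \cite{Sil,Sil2} related the symmetric prolongations to those extensions of the Dirichlet form $\cE$ of the process in which $D(\cE)$ is an ideal. These are now called Silverstein extensions, and a basic question is whether there is a largest one. The classical candidate is the active reflected Dirichlet form $\Era$, see \cite{Che,Kuw,CF}. For quasi-regular forms its maximality was stated in \cite[Theorem~5.1]{Kuw} and \cite[Theorem~6.6.9]{CF}.

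Schmidt \cite{Schmi,S} discovered that this statement needs an additional hypothesis. He split an arbitrary Dirichlet form into a main part and a killing part $\Ek$, and proved in \cite[Theorem~3.19]{S} that the active main part $\Ema$ is the maximal Dirichlet form dominating $\cE$. If there is no killing, it is therefore the maximal Silverstein extension. He also gave a form with killing that has no maximal Silverstein extension \cite[Proposition~3.20]{S}, and he asked whether $\Ema$ remains maximal when dominating forms without the Markov property are admitted.

Later work has concentrated on representation theorems. For graphs, the Dirichlet forms between the Dirichlet and the Neumann form are described in \cite{KLSS}, which also contains a discrete counterexample to maximality; see \cite{KLS} for a recent account. The forms sandwiched between $\cE$ and $\Ema$ are characterized in \cite{KLSSW} when there is no killing. The difference between a dominating and a dominated form is represented analytically in \cite{ACD} and probabilistically in \cite{LY}. To our knowledge, neither the existence problem for forms with killing nor Schmidt's question has been settled. Here we settle both for all Dirichlet forms on $\sigma$-finite measure spaces.

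Our starting point is a sharp version of Schmidt's bound. To each $f\in D(\Ema)$ we attach a closed set $\Sigma_f\subseteq\R$, which consists of $0$ and the boundary values of $f$. In Theorem~\ref{thm:envelope} we prove
\[
 \inf\{\tE(f)\mid \tE\text{ is a Silverstein extension of }\cE\}=\Ema(f)+\Ek\big(\dist(f,\Sigma_f)\big).
\]
The mechanism behind this formula is already visible in Schmidt's counterexample: an extension may send a killed particle to the boundary instead of the cemetery. The main difficulty is to obtain a closed form in this way when the killing is infinite and single boundary points are polar. We overcome it by adding a small one-dimensional Dirichlet integral on the range of $f$.

The formula has three consequences. First, $\cE$ has no proper Silverstein extension if and only if every set of finite $\Ema$-capacity has finite $\cE$-capacity, see Theorem~\ref{thm:uniqueness}. With killing this is strictly stronger than $\cE=\Era$; it fails for the harmonic oscillator in dimension at least two. Second, if a proper Silverstein extension exists, then $\Ema$ is the least upper bound of the Silverstein extensions among the Dirichlet forms dominating $\cE$, whatever the killing. Third, a maximal Silverstein extension exists if and only if there is no killing or no proper Silverstein extension. The last two statements form our main result, Theorem~\ref{thm:main}. Thus, apart from the trivial case, the hypothesis in Schmidt's theorem is necessary for each individual form.

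The answer to Schmidt's question is negative in general. By Theorem~\ref{thm:nonmarkov}, $\Ema$ is maximal among all closed forms dominating $\cE$ if and only if the transient part of $\cE$ is the form of a multiplication operator. In all other cases no maximal dominating form exists.

Section~\ref{sec:prelim} collects the results that we quote. In Section~\ref{sec:boundary} we introduce boundary values and represent the killing part by a measure. Silverstein extensions are treated in Section~\ref{sec:silverstein} and forms without the Markov property in Section~\ref{sec:nonmarkov}. Appendix~\ref{app} contains a contraction property of differences of Dirichlet forms.

\section{Preliminaries}\label{sec:prelim}

We fix a $\sigma$-finite measure space $(X,\mathcal B,m)$ with $m\ne0$. All function spaces are real and $\as{\cdot,\cdot}$ is the inner product of $L^2(m)$. Quadratic forms are maps $q:L^2(m)\to[0,\infty]$. The domain $D(q)$ is the set where $q$ is finite, and $q$ is \emph{closed} if it is lower semicontinuous. We write
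\[
 q\sqsubseteq q'\quad\text{if}\quad q(f)\ge q'(f)\text{ for all }f\in L^2(m),
\]
and then call $q'$ \emph{larger} than $q$. As in \cite{S}, an element of a set of forms is \emph{maximal} if it is larger than every other element.

\subsection{Dirichlet forms and domination}

A \emph{normal contraction} is a $1$-Lipschitz map $C:\R\to\R$ with $C(0)=0$. An example is $t\mapsto t^{(\alpha)}:=(t\wedge\alpha)\vee(-\alpha)$ for $\alpha>0$. A \emph{Dirichlet form} is a densely defined closed quadratic form whose values do not increase under normal contractions. The bounded functions in its domain form an algebra.

\begin{lemma}\label{lem:standard}
Let $q$ be a Dirichlet form.
\begin{itemize}
\item[(a)] If $f_n\to f$ in $L^2(m)$ and $\sup_n q(f_n)<\infty$, then $f\in D(q)$ and $q(f_n,g)\to q(f,g)$ for all $g\in D(q)$.
\item[(b)] If $\Phi:\R^n\to\R$ satisfies $\Phi(0)=0$ and $|\Phi(a)-\Phi(b)|\le\sum_i|a_i-b_i|$, then $q(\Phi(f_1,\dots,f_n))^{1/2}\le\sum_i q(f_i)^{1/2}$.
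\item[(c)] If normal contractions $C_n$ converge pointwise to the identity, then $q(C_n\circ f)\to q(f)$ for all $f\in L^2(m)$.
\end{itemize}
\end{lemma}

Parts (a) and (b) are standard, see \cite[Lemmas~A.5 and~2.1]{S}. Part (c) follows from lower semicontinuity and the Markov property.

Let $q,q'$ be densely defined closed forms with resolvents $(G_\alpha)$ and $(G'_\alpha)$. We say that $q'$ \emph{dominates} $q$ if $|G_\alpha f|\le G'_\alpha|f|$ for all $f\in L^2(m)$ and $\alpha>0$. This relation is transitive. We use Ouhabaz' criterion \cite{Ouh} in the version of \cite[Lemma~2.2]{S}.

\begin{lemma}\label{lem:domination}
A Dirichlet form $q'$ dominates a Dirichlet form $q$ if and only if the following two conditions hold.
\begin{itemize}
\item $D(q)$ is an order ideal in $D(q')$, i.e., $D(q)\subseteq D(q')$ and every $f\in D(q')$ with $|f|\le|u|$ for some $u\in D(q)$ belongs to $D(q)$.
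\item $q(u,v)\ge q'(u,v)$ for all nonnegative $u,v\in D(q)$.
\end{itemize}
\end{lemma}

From now on $\cE$ is a fixed Dirichlet form. A \emph{Silverstein extension} of $\cE$ is a Dirichlet form that extends and dominates $\cE$. It is \emph{proper} if it differs from $\cE$. We denote the set of all Silverstein extensions of $\cE$ by $\cS$.

\subsection{The main part and the killing part}

The set $I:=\{\varphi\in D(\cE)\mid 0\le\varphi\le1\}$ is directed upwards. We abbreviate the active main part of $\cE$ by
\[
 Q:=\Ema
\]
and put $\cA:=D(Q)\cap L^\infty(m)$. The following facts are contained in \cite[Theorems~3.1, 3.6, 3.18 and~3.19]{S} and the definitions given there.

\begin{theorem}[Schmidt]\label{thm:schmidt}
\begin{itemize}
\item[(a)] $Q$ is a Dirichlet form that dominates $\cE$. Every Dirichlet form $q$ that dominates $\cE$ satisfies $q\sqsubseteq Q$. If $m(X)<\infty$, then $Q(1)=0$.
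\item[(b)] For $f\in\cA$ and $\varphi\in I$ we have $\varphi f,\varphi f^2\in D(\cE)$. The number
\[
 \cE_\varphi(f):=\cE(\varphi f)-\cE(\varphi f^2,\varphi)
\]
increases with $\varphi$ and its supremum is $Q(f)$.
\item[(c)] Let $k:=\cE-Q$ on $D(\cE)$. For $f\in D(Q)$ the killing part is given by
\[
 \Ek(f)=\sup\{k(u)\mid u\in D(\cE),\ |u|\le|f|\},
\]
and $\Era=Q+\Ek$ belongs to $\cS$.
\end{itemize}
\end{theorem}

We say that $\cE$ has \emph{no killing} if $k=0$. This is equivalent to $Q\in\cS$.

\section{Boundary values and the killing measure}\label{sec:boundary}

In this section we realize the elements of $D(Q)$ as continuous functions on a compact space. The construction is a variant of the Gelfand representation used in \cite[Section~6.6]{CF} and \cite{KLSS,KLSSW,ACD}, and our boundary is modelled on the harmonic part of the Royden boundary. We give the details because we need unbounded functions and do not assume separability.

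\subsection{The boundary}

Let $\Rb=[-\infty,\infty]$. We define $Y\subseteq\Rb^{D(Q)}$ to consist of the zero family $o$ and of all families $y=(y_f)_{f\in D(Q)}$ such that
\[
 m(\{f_1\in V_1\}\cap\dots\cap\{f_n\in V_n\})>0
\]
whenever $f_1,\dots,f_n\in D(Q)$ and $V_i$ is an open neighborhood of $y_{f_i}$. The set $Y$ is closed in the product topology and hence a compact Hausdorff space. The functions
\[
 \hat f:Y\to\Rb,\quad \hat f(y):=y_f,
\]
are continuous, vanish at $o$ and separate points. They satisfy $|\hat f|\le\|f\|_\infty$.

\begin{lemma}\label{lem:calculus}
\begin{itemize}
\item[(a)] Let $\Phi:\R^n\to\R$ be continuous with $\Phi(0)=0$ and suppose that $f_1,\dots,f_n$ and $g=\Phi(f_1,\dots,f_n)$ belong to $D(Q)$. Then $\hat g=\Phi(\hat f_1,\dots,\hat f_n)$ wherever all $\hat f_i$ are finite. If $\Phi$ extends to a continuous map $\Rb^n\to\Rb$, the identity holds on all of $Y$.
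\item[(b)] For $f,g\in D(Q)$ we have $f\le g$ if and only if $\hat f\le\hat g$.
\item[(c)] $\{\hat f\mid f\in\cA\}$ is uniformly dense in $\{h\in C(Y)\mid h(o)=0\}$. If $K$ is compact, $O$ is open and $K\subseteq O\subseteq Y\setminus\{o\}$, there is $\psi\in\cA$ with $0\le\psi\le1$, $\hat\psi=1$ on $K$ and $\supp\hat\psi\subseteq O$.
\end{itemize}
\end{lemma}

\begin{proof}
(a): The identity holds at $o$. Suppose that it fails at some admissible $y\ne o$. By continuity there are open neighborhoods $V_0$ of $\hat g(y)$ and $V_i$ of $\hat f_i(y)$ such that $\{g\in V_0\}\cap\bigcap_i\{f_i\in V_i\}$ is a null set. This contradicts $y\in Y$.

(b): The same argument shows that $f\le g$ implies $\hat f\le\hat g$. If $m(\{f>g\})>0$, there are $s<t$ such that $A=\{g\le s\}\cap\{f\ge t\}$ has positive measure. Choose an ultrafilter containing $A$ in the Boolean algebra of measurable sets modulo null sets. The limits of the functions in $D(Q)$ along this ultrafilter define a point $y\in Y$ with $\hat g(y)\le s<t\le\hat f(y)$.

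(c): By (a) the set in question is an algebra. It separates points, since it contains the truncations of all $\hat f$ with $f\in D(Q)$. So the Stone--Weierstrass theorem applies. For the second claim take $h\in C(Y)$ with $h=1$ on $K$ and $\supp h\subseteq O$, choose $f\in\cA$ with $|\hat f-h|<1/3$ and let $\psi=(3f-1)_+\wedge1$.
\end{proof}

We will use parts (a) and (b) without further mention.

\begin{definition}[Boundary values]
The \emph{interior} and the \emph{boundary} of $\cE$ are
\[
 U:=\bigcup_{u\in D(\cE)}\{\hat u\ne0\}\quad\text{and}\quad\partial:=Y\setminus U.
\]
For $f\in D(Q)$ we call $\Sigma_f:=\hat f(\partial)\cap\R$ the \emph{set of boundary values} of $f$, and we let $d_f(t):=\dist(t,\Sigma_f)$ for $t\in\R$.
\end{definition}

The set $U$ is open and hence locally compact. The set $\partial$ is compact and contains $o$, which plays the role of the cemetery. Consequently $\Sigma_f$ is closed, $0\in\Sigma_f$ and $d_f$ is a normal contraction. We put
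\[
 \cA_c:=\{u\in\cA\mid\supp\hat u\subseteq U\}.
\]
Part (b) of the next lemma describes $\Sigma_f$ without reference to $Y$.

\begin{lemma}\label{lem:compact}
\begin{itemize}
\item[(a)] $\cA_c\subseteq D(\cE)$.
\item[(b)] Let $f\in D(Q)$ and $t\ne0$. Then $t\notin\Sigma_f$ if and only if $(\varepsilon-|f-t|)_+\in D(\cE)$ for some $0<\varepsilon<|t|$.
\end{itemize}
\end{lemma}

\begin{proof}
(a): Let $u\in\cA_c$. By compactness there are bounded $u_1,\dots,u_n\in D(\cE)$ with $\sum_i|\hat u_i|>0$ on $\supp\hat u$. Thus $|u|\le c\sum_i|u_i|$ for some $c>0$, and $D(\cE)$ is an order ideal in $D(Q)$.

(b): The function $v=(\varepsilon-|f-t|)_+$ lies in $\cA$ and $\hat v=(\varepsilon-|\hat f-t|)_+$. If $t\in\Sigma_f$, then $\hat v$ does not vanish on $\partial$ and so $v\notin D(\cE)$. If $t\notin\Sigma_f$ and $\varepsilon<d_f(t)$, then $v\in\cA_c$.
\end{proof}

\subsection{The killing measure}

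By a Radon measure on $U$ we mean a Borel measure $\kappa$ that is finite on compact sets and inner regular with respect to compact sets on all Borel sets. Then $\int h\,d\kappa=\sup_K\int_Kh\,d\kappa$ for every Borel function $h\ge0$, where $K$ runs through the compact subsets of $U$. Moreover, both $C_c(U)$ and the span of the functions $\1_K$ are dense in $L^2(\kappa)$. By the Riesz representation theorem every positive linear functional on $C_c(U)$ is given by such a measure.

\begin{proposition}[Killing measure]\label{prop:kappa}
There is a Radon measure $\kappa$ on $U$ with the following properties.
\begin{itemize}
\item[(a)] $\{\hat u\mid u\in\cA_c\}$ is dense in $L^2(\kappa)$.
\item[(b)] If $f\in D(Q)$ and $\hat f=0$ on $\partial$, then $\cE(f)=Q(f)+\int_U\hat f^2d\kappa$, where both sides may be infinite.
\item[(c)] For $f\in D(Q)$ the function $\hat f$ is finite $\kappa$-a.e. If $f_n\to f$ in $L^2(m)$ and $\sup_nQ(f_n)<\infty$, then $\hat f_n\to\hat f$ in $\kappa$-measure on every compact subset of $U$.
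\item[(d)] $\Ek(f)=\int_U\hat f^2d\kappa$ for all $f\in D(Q)$.
\end{itemize}
\end{proposition}

\begin{proof}
For compact $K\subseteq U$ Lemma~\ref{lem:calculus}~(c) provides $\psi\in\cA_c$ with $0\le\psi\le1$ and $\hat\psi=1$ on $K$. We call such a function a cutoff for $K$.

Let $u\in\cA_c$ and let $\psi$ be a cutoff for $\supp\hat u$. Every $\varphi\in I$ with $\varphi\ge\psi$ satisfies $\varphi u=u$, so that $\cE(u^2,\varphi)=\cE(u)-\cE_\varphi(u)$. Theorem~\ref{thm:schmidt}~(b) and polarization give
\[
 \lim_{\varphi\in I}\cE(uv,\varphi)=k(u,v)\quad\text{for all }u,v\in\cA_c.
\]
Since $u=u\psi$, the limit $\Lambda(u):=\lim_{\varphi\in I}\cE(u,\varphi)$ exists and equals $k(u,\psi)$. The functional $\Lambda$ is linear on $\cA_c$, it is positive by Lemma~\ref{lem:domination}, and $k(u)=\Lambda(u^2)$.

Let $h\in C_c(U)$ and let $\psi$ be a cutoff for $\supp h$. If $f_n\in\cA$ and $\hat f_n\to h$ uniformly, then $\psi f_n\in\cA_c$ and $\hat\psi\hat f_n\to h$ uniformly, with supports in a fixed compact subset of $U$. By positivity, $|\Lambda(u)|\le\Lambda(\psi')\sup|\hat u|$ whenever $\psi'$ is a cutoff for $\supp\hat u$. Hence $\Lambda$ extends to a positive linear functional on $C_c(U)$. Let $\kappa$ be the representing Radon measure. The approximation just described proves (a), and we have
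\begin{equation}\label{eq:k}
 k(u,v)=\int_U\hat u\hat v\,d\kappa\quad\text{for all }u,v\in\cA_c.
\end{equation}

(b): The maps $C_n(t)=t^{(n)}-t^{(1/n)}$ are normal contractions that converge to the identity, and $|C_n|$ increases with $n$. The set $\{|\hat f|\ge1/n\}$ is a compact subset of $U$, so $C_n\circ f\in\cA_c$. By \eqref{eq:k},
\[
 \cE(C_n\circ f)=Q(C_n\circ f)+\int_UC_n(\hat f)^2d\kappa.
\]
We let $n\to\infty$ and use Lemma~\ref{lem:standard}~(c) and monotone convergence.

(c): Let $g_n\to0$ in $L^2(m)$ with $\sup_nQ(g_n)<\infty$, let $K\subseteq U$ be compact and let $\psi$ be a cutoff for $K$. The functions $v_n=\psi\wedge|g_n|\in\cA_c$ are $Q$-bounded and $k(v_n)\le k(\psi)$. So they are $\cE$-bounded, and they tend to $0$ in $L^2(m)$. Lemma~\ref{lem:standard}~(a) yields
\[
 \int_K|\hat g_n|\wedge1\,d\kappa\le\int_U\hat v_n\hat\psi\,d\kappa=\cE(v_n,\psi)-Q(v_n,\psi)\to0.
\]
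The choice $g_n=f/n$ and inner regularity give the first claim. The choice $g_n=f_n-f$ then gives the second.

(d): The inequality $\Ek(f)\le\int_U\hat f^2d\kappa$ follows from (b). For the converse we test the supremum in Theorem~\ref{thm:schmidt}~(c) with $u=(n\psi)\wedge|f|$, where $\psi$ is a cutoff for $K$. This gives $\Ek(f)\ge\int_K(|\hat f|\wedge n)^2d\kappa$ for all $n$ and $K$.
\end{proof}

\section{Silverstein extensions}\label{sec:silverstein}

In this section we compute the pointwise infimum of $\cS$. We then use it to decide when $\cS$ consists of a single form and when it has a maximal element.

\subsection{The lower envelope}

By Theorem~\ref{thm:schmidt} all Silverstein extensions are infinite outside of $D(Q)$. On $D(Q)$ the following holds.

\begin{theorem}[Lower envelope]\label{thm:envelope}
For every $f\in D(Q)$ we have
\[
 \inf_{\tE\in\cS}\tE(f)=Q(f)+\Ek(d_f\circ f)=Q(f)+\int_Ud_f(\hat f)^2d\kappa.
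\]
In particular, $f$ lies in the domain of some Silverstein extension if and only if $\Ek(d_f\circ f)<\infty$.
\end{theorem}

For the upper bound we construct extensions adapted to $f$. Let $\pi_f(t)$ be the smallest point of $\Sigma_f$ at minimal distance from $t\in\R$. The map $\pi_f$ is monotone and hence Borel measurable. By Proposition~\ref{prop:kappa}~(c) the function $p:=\pi_f\circ\hat f$ is defined $\kappa$-a.e. Let $H$ be the Hilbert space of locally absolutely continuous $F:\R\to\R$ with $F(0)=0$ and
\[
 \|F\|_H^2:=\frac12\int_\R F'(t)^2e^{-|t|}dt<\infty.
\]
The identity has norm one. By the Arzel\`a--Ascoli theorem every bounded sequence in $H$ has a subsequence that converges weakly and locally uniformly to an element of $H$.

We call a pair $(g,F)\in D(Q)\times H$ \emph{compatible} if
\[
 \hat g(\xi)=F(\hat f(\xi))\quad\text{for all }\xi\in\partial\text{ with }\hat f(\xi)\in\R.
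\]
For $\varepsilon>0$ and $(g,F)\in D(Q)\times H$ we set
\[
 J(g,F):=Q(g)+\int_U(\hat g-F(p))^2d\kappa+\varepsilon\|F\|_H^2,
\]
and for $g\in L^2(m)$ we define, with $\inf\emptyset=\infty$,
\[
 \cE_{f,\varepsilon}(g):=\inf\{J(g,F)\mid(g,F)\text{ is compatible}\}.
\]

\begin{proposition}\label{prop:construction}
For all $f\in D(Q)$ and $\varepsilon>0$ the functional $\cE_{f,\varepsilon}$ is a Silverstein extension of $\cE$.
\end{proposition}

\begin{proof}
The compatible pairs with $J<\infty$ form a vector space, on which $J^{1/2}$ is a seminorm satisfying the parallelogram identity. This property passes to quotient seminorms, so $\cE_{f,\varepsilon}$ is a quadratic form. If $(g,F)$ is compatible and $C$ is a normal contraction, then $(C\circ g,C\circ F)$ is compatible and $J(C\circ g,C\circ F)\le J(g,F)$. This gives the Markov property.

Let $g\in D(\cE)$. Then $(g,F)$ is compatible if and only if $F$ vanishes on $\Sigma_f$. In this case $F(p)=0$, and $J(g,F)=\cE(g)+\varepsilon\|F\|_H^2$ by Proposition~\ref{prop:kappa}~(b). Hence $\cE_{f,\varepsilon}$ extends $\cE$. Its domain is contained in $D(Q)$ and therefore contains $D(\cE)$ as an order ideal. Only closedness remains to be shown.

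Let $g_n\to g$ in $L^2(m)$ and $\cE_{f,\varepsilon}(g_n)\to c<\infty$. We choose compatible pairs $(g_n,F_n)$ such that $J(g_n,F_n)$ is finite and tends to $c$. Along a subsequence $F_n\to F$ weakly in $H$ and locally uniformly. Moreover, $g\in D(Q)$. By Proposition~\ref{prop:kappa}~(c) we have $\hat g_n-F_n(p)\to\hat g-F(p)$ in $\kappa$-measure on each compact $K\subseteq U$. Fatou's lemma on $K$, followed by the supremum over $K$, gives
\[
 \int_U(\hat g-F(p))^2d\kappa\le\liminf_{n\to\infty}\int_U(\hat g_n-F_n(p))^2d\kappa.
\]
The other two terms of $J$ are lower semicontinuous as well, so $J(g,F)\le c$. It now suffices to prove that $(g,F)$ is compatible.

Suppose that there is $\xi\in\partial$ with $t:=\hat f(\xi)\in\R$ and $\hat g(\xi)\ne F(t)$. Then $\xi\ne o$. After changing the signs of all $g_n$ and $F_n$ if necessary, we find $s\in\R$ and $\delta>0$ with
\[
 F(t)<s<s+\delta<\hat g(\xi).
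\]
By locally uniform convergence there is $\eta>0$ such that $F_n\le s$ on $[t-2\eta,t+2\eta]$ for all large $n$. We only consider such $n$. The set
\[
 O:=\{y\in Y\setminus\{o\}\mid|\hat f(y)-t|<\eta\text{ and }\hat g(y)>s+\delta\}
\]
is an open neighborhood of $\xi$. We choose $\psi\in\cA$ with $0\le\psi\le\delta$, $\hat\psi(\xi)=\delta$ and $\supp\hat\psi\subseteq O$, and let
\[
 v_n:=\psi\wedge(g_n-s)_+.
\]
Lemma~\ref{lem:standard}~(b), applied to $\Phi(a,b)=a_+\wedge(b-s)_+$, shows that $(v_n)$ is $Q$-bounded. By the choice of $O$ we have $v_n\to\psi\wedge(g-s)_+=\psi$ in $L^2(m)$.

The function $\hat v_n=\hat\psi\wedge(\hat g_n-s)_+$ vanishes outside of $O$. On $O\cap\partial$ compatibility gives $\hat g_n=F_n(\hat f)\le s$. Hence $\hat v_n=0$ on $\partial$. On $O\cap U$ we have $|p-\hat f|\le|t-\hat f|<\eta$, because $t\in\Sigma_f$. Thus $|p-t|<2\eta$ and $F_n(p)\le s$ there, which implies
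\[
 0\le\hat v_n\le|\hat g_n-F_n(p)|\quad\kappa\text{-a.e.}
\]
Proposition~\ref{prop:kappa}~(b) now yields $\cE(v_n)\le Q(v_n)+J(g_n,F_n)$. So $(v_n)$ is $\cE$-bounded and $\psi\in D(\cE)$. This is impossible, since $\xi\in\partial$ and $\hat\psi(\xi)\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:envelope}]
The second equality follows from Proposition~\ref{prop:kappa}~(c) and (d). The pair $(f,\mathrm{id})$ is compatible and $|\hat f-p|=d_f(\hat f)$. Therefore
\[
 \cE_{f,\varepsilon}(f)\le Q(f)+\int_Ud_f(\hat f)^2d\kappa+\varepsilon,
\]
and Proposition~\ref{prop:construction} gives the upper bound.

For the lower bound let $\tE\in\cS$ with $f\in D(\tE)$, and consider the normal contractions
\[
 D_n(t):=(d_f(t)-1/n)_+\wedge(n-|t|)_+.
\]
They increase to $d_f$ and their supports are compact subsets of $\R\setminus\Sigma_f$. Hence $D_n\circ f\in\cA_c$. For $l\ge n$ we have $D_n\circ f=D_n\circ f^{(l)}$. By \eqref{eq:k} and Lemma~\ref{lem:difference},
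\[
 \int_UD_n(\hat f)^2d\kappa=\tE(D_n\circ f^{(l)})-Q(D_n\circ f^{(l)})\le\tE(f^{(l)})-Q(f^{(l)}).
\]
Letting first $l\to\infty$ and then $n\to\infty$ we obtain $\int_Ud_f(\hat f)^2d\kappa\le\tE(f)-Q(f)$.
\end{proof}

\begin{example}[The interval]
The counterexample of \cite[Proposition~3.20]{S} is the form $\cE(f)=\int_{-1}^1|f'|^2dx+f(0)^2$ on $H_0^1((-1,1))$. Here $Q$ is the Dirichlet integral on $H^1((-1,1))$ and $\Ek(f)=f(0)^2$. Lemma~\ref{lem:compact} gives $\Sigma_f=\{0,f(-1),f(1)\}$, so that
\[
 \inf_{\tE\in\cS}\tE(f)=\int_{-1}^1|f'|^2dx+\min\big\{f(0)^2,\,(f(0)-f(-1))^2,\,(f(0)-f(1))^2\big\}.
\]
\end{example}

\begin{example}[A graph without edges]
Let $m$ be a finite measure of full support on $\N$ and let $\cE(f)=\sum_xf(x)^2$. Then $Q=0$, and $\Sigma_f$ consists of $0$ and the real cluster points of the sequence $f$. Hence
\[
 \inf_{\tE\in\cS}\tE(f)=\sum_{x\in\N}\dist(f(x),\Sigma_f)^2.
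\]
The infimum need not be attained. If $f$ enumerates the rationals in $(0,1]$, it equals $0$. Suppose that $\tE(f)=0$ for some $\tE\in\cS$. Then $\tE$ vanishes at $(1-n|f-f(x)|)_+$ for large $n$. These functions converge to $\1_{\{x\}}$ in $L^2(m)$, which contradicts $\tE(\1_{\{x\}})=1$.
\end{example}

\subsection{Uniqueness and maximality}

Let $\cG$ be the set of all $g\in\cA$ with $\int_Ud_g(\hat g)^2d\kappa<\infty$. By Theorem~\ref{thm:envelope} these are the bounded functions that belong to the domain of some Silverstein extension. However large the killing is, there are many of them.

\begin{lemma}\label{lem:approx}
For every $h\in\cA$ there are normal contractions $F_n$ that converge pointwise to the identity and satisfy $F_n\circ h\in\cG$. In particular, if $\partial\ne\{o\}$, there is $g\in\cG$ with $\Sigma_g\ne\{0\}$.
\end{lemma}

\begin{proof}
The open sets $N_n=\{s\in\R\mid0<d_h(s)<1/n\}$ decrease to the empty set. Hence the normal contractions
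\[
 F_n(t):=\int_0^t\1_{\R\setminus N_n}(s)\,ds
\]
converge to the identity. Let $g=F_n\circ h$, so that $\Sigma_g=F_n(\Sigma_h)$. If $d_h(t)<1/n$, the open interval between $t$ and $\pi_h(t)$ lies in $N_n$, and therefore $F_n(t)=F_n(\pi_h(t))\in\Sigma_g$. It follows that the bounded function $d_g(\hat g)$ vanishes outside of $\{d_h(\hat h)\ge1/n\}$. This is a compact subset of $U$, so $g\in\cG$.

If $\xi\in\partial\setminus\{o\}$, we choose $h\in\cA$ with $\hat h(\xi)\ne0$. Then $F_n(\hat h(\xi))\ne0$ for large $n$.
\end{proof}

We say that a measurable set $A\subseteq X$ has \emph{finite capacity} for a Dirichlet form $q$ if there is $f\in D(q)$ with $f\ge\1_A$.

\begin{theorem}[Uniqueness]\label{thm:uniqueness}
The following statements are equivalent.
\begin{itemize}
\item[(i)] $\cE$ has no proper Silverstein extension.
\item[(ii)] $\partial=\{o\}$.
\item[(iii)] $(|f|-1)_+\wedge1\in D(\cE)$ for all $f\in D(Q)$.
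\item[(iv)] Every set of finite capacity for $Q$ has finite capacity for $\cE$.
\end{itemize}
\end{theorem}

\begin{proof}
(i) $\Rightarrow$ (ii): If $\partial\ne\{o\}$, Lemma~\ref{lem:approx} gives $g\in\cG$ with $\Sigma_g\ne\{0\}$. This function belongs to the domain of a Silverstein extension but not to $D(\cE)$.

(ii) $\Rightarrow$ (i): Let $\tE\in\cS$ and $f\in D(\tE)$. Then $\hat f=0$ on $\partial$ and $d_f(t)=|t|$. Theorem~\ref{thm:envelope} shows $\hat f\in L^2(\kappa)$, and Proposition~\ref{prop:kappa}~(b) gives $f\in D(\cE)$.

(ii) $\Rightarrow$ (iii): The compact set $\{|\hat f|\ge1\}$ does not contain $o$, so $(|f|-1)_+\wedge1\in\cA_c$.

(iii) $\Rightarrow$ (iv): If $f\ge\1_A$, then $(|2f|-1)_+\wedge1\ge\1_A$.

(iv) $\Rightarrow$ (ii): For $y\ne o$ choose $f\in\cA$ with $f\ge0$ and $\hat f(y)>1$. The set $A=\{f>1\}$ has finite capacity for $Q$, so there is $u\in D(\cE)$ with $u\ge\1_A\ge(f-1)_+\wedge1$. Then $\hat u(y)>0$, i.e., $y\in U$.
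\end{proof}

\begin{remark}
Without killing, (i) is equivalent to $\cE=\Era$ by \cite{Kuw,S}. Further uniqueness criteria, some of them in terms of capacities, are given in \cite[Section~3.2]{Schmi}. If $m(X)<\infty$, then $1\in D(Q)$ and (iv) reduces to $1\in D(\cE)$.
\end{remark}

As soon as there is a second point in $\partial$, no nontrivial quadratic form fits between $Q$ and the lower envelope.

\begin{lemma}\label{lem:rigidity}
Assume $\partial\ne\{o\}$. Let $q$ be a quadratic form, not necessarily closed, with $\tE\sqsubseteq q\sqsubseteq Q$ for all $\tE\in\cS$. Then $q=Q$ on $\cG$ and, in particular, on $\cA_c$.
\end{lemma}

\begin{proof}
The difference $r:=q-Q$ is a nonnegative quadratic form on $D(q)$, so $r^{1/2}$ is a seminorm. By Theorem~\ref{thm:envelope} we have $\cG\subseteq D(q)$ and
\begin{equation}\label{eq:r}
 r(g)\le\int_Ud_g(\hat g)^2d\kappa\quad\text{for all }g\in\cG.
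\end{equation}
In particular, $r(u)\le\|\hat u\|_{L^2(\kappa)}^2$ for $u\in\cA_c$.

Let $g\in\cG$ and let $\sigma:U\to\Sigma_g$ be a Borel function with $\sigma-\hat g\in L^2(\kappa)$. One such function is $\pi_g\circ\hat g$. By Proposition~\ref{prop:kappa}~(a) there are $u_j\in\cA_c$ with $\hat u_j\to\sigma-\hat g$ in $L^2(\kappa)$. Since $\Sigma_{g+u_j}=\Sigma_g$, we have $g+u_j\in\cG$, and \eqref{eq:r} gives
\begin{equation}\label{eq:small}
 r(g+u_j)\le\int_U(\hat g+\hat u_j-\sigma)^2d\kappa\to0.
\end{equation}

Let $N$ be the set of all $L^2(\kappa)$-limits of sequences $(\hat w_j)$ with $w_j\in\cA_c$ and $r(w_j)\to0$. It is a closed subspace of $L^2(\kappa)$. By Lemma~\ref{lem:approx} there are $g\in\cG$ and $t\in\Sigma_g\setminus\{0\}$. For compact $K\subseteq U$ both
\[
 \sigma=(\pi_g\circ\hat g)\1_{U\setminus K}\quad\text{and}\quad\sigma'=\sigma+t\1_K
\]
are admissible in \eqref{eq:small}. Let $(u_j)$ and $(u_j')$ be corresponding sequences. Then $r(u_j'-u_j)\to0$ and $\hat u_j'-\hat u_j\to t\1_K$, so $\1_K\in N$. As $K$ was arbitrary, $N=L^2(\kappa)$.

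Given $u\in\cA_c$, we can thus choose $w_j\in\cA_c$ with $\hat w_j\to\hat u$ in $L^2(\kappa)$ and $r(w_j)\to0$. Then
\[
 r(u)^{1/2}\le r(w_j)^{1/2}+\|\hat u-\hat w_j\|_{L^2(\kappa)}\to0.
\]
So $r$ vanishes on $\cA_c$. For arbitrary $g\in\cG$ we conclude from \eqref{eq:small} that $r(g)=r(g+u_j)\to0$.
\end{proof}

We can now prove the main result.

\begin{theorem}[Maximal Silverstein extensions]\label{thm:main}
Let $\cE$ be a Dirichlet form.
\begin{itemize}
\item[(a)] If $\cE$ has a proper Silverstein extension, then $\Ema$ is the only closed form $q$ with $\tE\sqsubseteq q\sqsubseteq\Ema$ for all $\tE\in\cS$. In particular, it is the least upper bound of $\cS$ among the Dirichlet forms that dominate $\cE$.
\item[(b)] The following statements are equivalent.
\begin{itemize}
\item[(i)] $\cE$ has a maximal Silverstein extension.
\item[(ii)] Any two elements of $\cS$ have a common upper bound in $\cS$.
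\item[(iii)] $\cE$ has no killing, or every set of finite capacity for $\Ema$ has finite capacity for $\cE$.
\end{itemize}
If they hold, the maximal Silverstein extension is $\Era$.
\end{itemize}
\end{theorem}

\begin{proof}
(a): The form $Q=\Ema$ is an upper bound by Theorem~\ref{thm:schmidt}. Let $q$ be as in the statement. Theorem~\ref{thm:uniqueness} gives $\partial\ne\{o\}$, so $q=Q$ on $\cG$ by Lemma~\ref{lem:rigidity}. For $h\in\cA$ and $F_n$ as in Lemma~\ref{lem:approx} we obtain
\[
 q(h)\le\liminf_{n\to\infty}q(F_n\circ h)=\liminf_{n\to\infty}Q(F_n\circ h)=Q(h).
\]
By truncation and lower semicontinuity this inequality extends to $h\in D(Q)$. Hence $q=Q$. The second claim follows because every Dirichlet form $q$ dominating $\cE$ satisfies $q\sqsubseteq Q$.

(b): The implication (i) $\Rightarrow$ (ii) is trivial.

(ii) $\Rightarrow$ (iii): If the second alternative in (iii) fails, then $\partial\ne\{o\}$. As $\cS$ is directed, $q(f):=\inf_{\tE\in\cS}\tE(f)$ is the pointwise limit of a monotone net of quadratic forms and hence a quadratic form. It agrees with $\cE$ on $\cA_c$. By Lemma~\ref{lem:rigidity} it also agrees with $Q$ on $\cA_c$. Now \eqref{eq:k} shows $\kappa=0$, so there is no killing.

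(iii) $\Rightarrow$ (i): If there is no killing, then $\Era=Q$ is maximal by Theorem~\ref{thm:schmidt}. In the other case $\cS=\{\cE\}=\{\Era\}$ by Theorem~\ref{thm:uniqueness}.
\end{proof}

One may ask whether $\Era$ at least has the weaker property that no Silverstein extension is strictly larger. This can be decided as well.

\begin{corollary}
No Silverstein extension of $\cE$ is strictly larger than $\Era$ if and only if $\Ek((|f|-1)_+\wedge1)<\infty$ for all $f\in D(\Ema)$.
\end{corollary}

\begin{proof}
We write $R=\Era$, so that $R(f)=Q(f)+\int_U\hat f^2d\kappa$ on $D(Q)$. By Lemma~\ref{lem:domination} the form $Q$ dominates $R$. The active main part of $R$ dominates $R$ and hence $\cE$. Applying Theorem~\ref{thm:schmidt}~(a) to both $\cE$ and $R$, we see that the active main part of $R$ is $Q$. By Theorem~\ref{thm:uniqueness} the stated condition therefore means that $R$ has no proper Silverstein extension.

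It remains to check that the Silverstein extensions of $R$ are exactly the forms $\tE\in\cS$ with $R\sqsubseteq\tE$. One inclusion follows from the transitivity of domination. For the other, let $\tE\in\cS$ with $R\sqsubseteq\tE$. The form $r=R-\tE$ on $D(R)$ vanishes on $\cA_c$ and satisfies $0\le r\le R-Q$. For $f\in D(R)$ and $u\in\cA_c$ this gives
\[
 r(f)=r(f-u)\le\|\hat f-\hat u\|^2_{L^2(\kappa)}.
\]
So $r=0$ by Proposition~\ref{prop:kappa}~(a), i.e., $\tE$ extends $R$. Finally, $D(R)$ is an order ideal in $D(Q)$ and hence in $D(\tE)$.
\end{proof}

\begin{example}[Schr\"odinger forms]
Let $0\le V\in L^1_{\rm loc}(\R^d)$ with $V\ne0$ and consider
\[
 \cE(f)=\int_{\R^d}\big(|\nabla f|^2+Vf^2\big)\,dx,\qquad D(\cE)=H^1(\R^d)\cap L^2(V\,dx).
\]
By \cite[Examples~3.9 and~3.15]{S} the form $Q$ is the Dirichlet integral on $H^1(\R^d)$, and $\Era=\cE$. Theorems~\ref{thm:uniqueness} and~\ref{thm:main} show that $\cE$ has a maximal Silverstein extension if and only if it has no proper one, and that this happens if and only if
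\begin{equation}\label{eq:V}
 \int_{\{|f|>1\}}V\,dx<\infty\quad\text{for all }f\in H^1(\R^d).
\end{equation}
For $d=1$ this always holds, since functions in $H^1(\R)$ vanish at infinity.

If $d\ge2$ and $V(x)\to\infty$ as $|x|\to\infty$, then \eqref{eq:V} fails. Indeed, points have capacity zero. So there are $r_j>0$ and nonnegative $f_j\in C_c^\infty(\R^d)$ with $f_j>1$ on the ball $B_{r_j}(0)$ and $\|f_j\|_{H^1}\le2^{-j}$. We choose points $x_j$ such that the balls $B_{r_j}(x_j)$ are disjoint and the integral of $V$ over each of them is at least $1$. Then $f=\sum_jf_j(\cdot-x_j)$ violates \eqref{eq:V}.

In particular, for $d\ge2$ the form of the harmonic oscillator has proper Silverstein extensions but no maximal one, although it equals its active reflected Dirichlet form. This is consistent with essential self-adjointness on $C_c^\infty(\R^d)$, because the generator of a form extension need not extend the operator on test functions.
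\end{example}

\section{Dominating forms without the Markov property}\label{sec:nonmarkov}

Let $\cD$ be the set of all densely defined closed quadratic forms that dominate $\cE$. In a remark after \cite[Theorem~3.19]{S} it is asked whether $\Ema$ is the maximal element of $\cD$. To answer this we use the following facts from \cite[Sections~1.5 and~1.6]{FOT}.

The space $X$ is the disjoint union of two invariant sets $X_r$ and $X_t$, and $\cE=\cE_r\oplus\cE_t$ with a recurrent Dirichlet form $\cE_r$ on $L^2(X_r,m)$ and a transient one $\cE_t$ on $L^2(X_t,m)$. There are $e_n\in D(\cE)$ with
\[
 0\le e_n\le\1_{X_r},\qquad e_n\to\1_{X_r}\text{ a.e.},\qquad\cE(e_n)\to0.
\]
The extended Dirichlet space $\cF$ of $\cE_t$ is a Hilbert space with inner product $\cE_t$, in which $D(\cE_t)$ is dense. There is a bounded integrable function $g_0$, strictly positive on $X_t$ and zero on $X_r$, such that $\int|u|g_0\,dm\le\cE_t(u)^{1/2}$ for all $u\in\cF$.

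\begin{theorem}\label{thm:nonmarkov}
\begin{itemize}
\item[(a)] The least upper bound of $\cD$ among all closed forms is $\cE_r\oplus0$.
\item[(b)] The following statements are equivalent.
\begin{itemize}
\item[(i)] $\Ema$ is the maximal element of $\cD$.
\item[(ii)] $\cD$ has a maximal element.
\item[(iii)] There is a measurable $V:X_t\to[0,\infty)$ such that $\cE_t(f)=\int_{X_t}Vf^2dm$ for all $f\in L^2(X_t,m)$.
\end{itemize}
\item[(c)] No element of $\cD$ is strictly larger than $\Ema$ if and only if $\Ema$ is a recurrent Dirichlet form.
\end{itemize}
\end{theorem}

In particular, if $\cE$ is irreducible and $\dim L^2(m)>1$, the question has a positive answer exactly when $\cE$ is recurrent. The proof rests on two lemmas, which use standard arguments from criticality theory and rank one perturbations. We write $(G_\alpha)$ and $(G^q_\alpha)$ for the resolvents of $\cE$ and $q$.

\begin{lemma}\label{lem:recurrent}
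Every $q\in\cD$ is of the form $q=\cE_r\oplus q_t$ with a closed form $q_t$ on $L^2(X_t,m)$.
\end{lemma}

\begin{proof}
Let $T=\alpha G_\alpha$ and $S=\alpha G^q_\alpha$. Both are self-adjoint with spectrum in $[0,1]$, and $S-T$ preserves positivity. Since $e_n\ge0$, we have
\[
 \|(1-S)e_n\|_2^2\le\as{(1-S)e_n,e_n}\le\as{(1-T)e_n,e_n}\le\cE(e_n)/\alpha\to0.
\]
In the same way $(1-T)e_n\to0$. Hence $\as{(S-T)f,e_n}\to0$ for all $f\in L^2(m)$. For $f\ge0$ Fatou's lemma shows that $(S-T)f=0$ on $X_r$. If $P$ denotes multiplication by $\1_{X_r}$, we obtain $P(S-T)=0$ and, taking adjoints, $(S-T)P=0$. As $P$ commutes with $T$, it commutes with $S$, and $S=T$ on $L^2(X_r,m)$.
\end{proof}

For $0\le g\le g_0$ with $g\ne0$ let $w_g\in\cF$ be determined by $\cE_t(w_g,u)=\int ug\,dm$ for all $u\in\cF$. We put $c_g:=\cE_t(w_g)>0$ and
\[
 q_g(f):=\cE(f)-\as{f,g}^2/c_g.
\]

\begin{lemma}\label{lem:rankone}
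The forms $q_g$ belong to $\cD$. If $q$ is a closed form with $\cE\sqsubseteq q$ and $q_g\sqsubseteq q$ for all $g$, then $q$ vanishes on $L^2(X_t,m)$.
\end{lemma}

\begin{proof}
The Cauchy--Schwarz inequality in $\cF$ shows $q_g\ge0$. As a bounded perturbation of $\cE$, the form $q_g$ is closed and densely defined. The function $v=G_\alpha g$ is nonnegative and nonzero, and $\as{v,g}=\cE(v)+\alpha\|v\|_2^2$. Hence $\as{v,g}^2\le c_g\cE(v)<c_g\as{v,g}$, i.e., $\as{v,g}<c_g$. Direct substitution gives
\[
 G_\alpha^{q_g}f=G_\alpha f+\frac{\as{f,v}}{c_g-\as{v,g}}\,v.
\]
The last term is nonnegative for $f\ge0$, so $q_g$ dominates $\cE$.

The restriction of $q$ to $D(\cE_t)$ is bounded by $\cE_t$. It therefore extends to a continuous nonnegative quadratic form $\bar q$ on $\cF$, and by continuity
\[
 \bar q(w_g)\le\cE_t(w_g)-\frac1{c_g}\Big(\int w_gg\,dm\Big)^2=0.
\]
If $u\in\cF$ is orthogonal to all $w_g$, then $\int_Aug_0\,dm=0$ for all measurable $A\subseteq X_t$ and so $u=0$. Thus the $w_g$ span a dense subspace of $\cF$, and $\bar q=0$. Since $q$ is closed and $D(\cE_t)$ is dense in $L^2(X_t,m)$, the claim follows.
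\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nonmarkov}]
(a): By Lemma~\ref{lem:recurrent} the form $\cE_r\oplus0$ is an upper bound. Any closed upper bound $q$ vanishes on $L^2(X_t,m)$ by Lemma~\ref{lem:rankone}. Hence $q(f)=q(f\1_{X_r})\le\cE_r(f\1_{X_r})$, i.e., $\cE_r\oplus0\sqsubseteq q$.

(b): By (a), statement (ii) holds if and only if $\cE_r\oplus0\in\cD$. In this case $\cE_r\oplus0$ is a Dirichlet form that dominates $\cE$ and is larger than $Q$, so it equals $Q$. This proves the equivalence of (i) and (ii).

Moreover, $\cE_r\oplus0\in\cD$ means that $\alpha G_\alpha f\le f$ for all $\alpha>0$ and all nonnegative $f\in L^2(X_t,m)$. This clearly holds under (iii). Conversely, it implies that $G_1$ leaves $L^2(A,m)$ invariant for every measurable $A\subseteq X_t$. On $L^2(X_t,m)$ the operator $G_1$ then commutes with multiplication by all indicator functions, so it is a multiplication operator. The same follows for the generator of $\cE_t$, which is (iii).

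(c): If $Q$ is not recurrent, we apply Lemma~\ref{lem:rankone} to $Q$ in place of $\cE$. It yields a form that is strictly larger than $Q$ and dominates $Q$, hence also $\cE$.

Now let $Q$ be recurrent and let $q\in\cD$ with $Q\sqsubseteq q$. We choose $0\le h_n\le1$ with $h_n\to1$ a.e. and $Q(h_n)\to0$. The operator $S=\alpha G_\alpha^q$ preserves positivity and satisfies
\[
 \|(1-S)h_n\|_2^2\le q(h_n)/\alpha\le Q(h_n)/\alpha\to0.
\]
For $f\in L^2(m)$ with $0\le f\le1$ we have $S(f\wedge h_n)\le Sh_n\le1+|(1-S)h_n|$. Letting $n\to\infty$ gives $0\le Sf\le1$. So $q$ is a Dirichlet form, and Theorem~\ref{thm:schmidt} shows $q=Q$.
\end{proof}

\appendix

\section{A lemma on differences of Dirichlet forms}\label{app}

The following property is known in special cases. It was observed by Posilicano \cite{Pos} for Markovian extensions of elliptic operators, and a form theoretic proof for graphs is given in \cite[Section~3]{KLSS}. We follow the latter approach, with the computation for simple functions from \cite[Lemma~3.4]{S}.

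\begin{lemma}\label{lem:difference}
Let $\tE\in\cS$, let $f\in D(\tE)\cap L^\infty(m)$ and let $C$ be a normal contraction. Then
\[
 \tE(C\circ f)-Q(C\circ f)\le\tE(f)-Q(f).
\]
\end{lemma}

\begin{proof}
Let $(\tilde G_\alpha)$ be the resolvent of $\tE$, let $T=\alpha\tilde G_\alpha$ and put $a_\alpha(g,h)=\as{g-Tg,h}$. For bounded $g,\varphi\in L^2(m)$ with $0\le\varphi\le1$ we consider
\[
 \Delta_{\alpha,\varphi}(g):=a_\alpha(g,g)-a_\alpha(\varphi g,\varphi g)+a_\alpha(\varphi g^2,\varphi).
\]
Suppose first that $g=\sum_ig_i\1_{A_i}$ and $\varphi=\sum_i\varphi_i\1_{A_i}$ with finitely many disjoint sets $A_i$ of finite measure. Since $T$ is Markovian, the numbers $b_{ij}=\as{T\1_{A_i},\1_{A_j}}$ and $c_i=m(A_i)-\sum_jb_{ij}$ are nonnegative. For $h=\sum_ih_i\1_{A_i}$ we have
\[
 a_\alpha(g,h)=\frac12\sum_{i,j}b_{ij}(g_i-g_j)(h_i-h_j)+\sum_ic_ig_ih_i.
\]
The identity
\[
 (\varphi_ig_i-\varphi_jg_j)^2-(\varphi_ig_i^2-\varphi_jg_j^2)(\varphi_i-\varphi_j)=\varphi_i\varphi_j(g_i-g_j)^2
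\]
then yields
\[
 \Delta_{\alpha,\varphi}(g)=\frac12\sum_{i,j}b_{ij}(1-\varphi_i\varphi_j)(g_i-g_j)^2+\sum_ic_ig_i^2.
\]
Hence $\Delta_{\alpha,\varphi}(C\circ g)\le\Delta_{\alpha,\varphi}(g)$. Approximation in $L^2(m)$ by uniformly bounded simple functions extends this inequality to all $g$ and $\varphi$ as above.

Now let $\varphi\in I$ and $g\in\{f,C\circ f\}$. Then $\varphi$, $\varphi g$ and $\varphi g^2$ belong to $D(\cE)$, where $\tE$ and $\cE$ agree. Since $\alpha a_\alpha\to\tE$ on $D(\tE)\times D(\tE)$, we have $\alpha\Delta_{\alpha,\varphi}(g)\to\tE(g)-\cE_\varphi(g)$ as $\alpha\to\infty$. Therefore
\[
 \tE(C\circ f)-\cE_\varphi(C\circ f)\le\tE(f)-\cE_\varphi(f).
\]
The limit along $I$ and Theorem~\ref{thm:schmidt}~(b) give the assertion.
\end{proof}

\end{document}
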